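\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\eV}{\,\mathrm{eV}}
\newcommand{\meV}{\,\mathrm{meV}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\dms}{\Delta m_{21}^2}
\newcommand{\dma}{\Delta m_{31}^2}

\title{\bfseries A Supersymmetric $D_4$ Model for $\theta_{13}$, $\theta_{23}$ and $\delta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The supersymmetric $D_4$ model of Adulpravitchai, Blum and Hagedorn predicts maximal $\theta_{23}$, vanishing $\theta_{13}$ and an inverted neutrino mass ordering. The second prediction is now excluded and the third is disfavored. We construct a model with the same non-abelian group, combined with CP, whose neutrino mass matrix has three real parameters and no free phase, and we solve it in closed form. With the two mass squared differences and $\theta_{12}$ as input it gives $\sin^2\theta_{13}=0.0218\pm0.0006$, $\sin^2\theta_{23}=0.472$ and $\delta=204^\circ$ (or $156^\circ$ in the CP conjugate vacuum). The ordering is normal, with $m_1=3.5\meV$ and $m_{ee}=0$. All six oscillation parameters can lie within the $1\sigma$ ranges of NuFIT 7.0. The supersymmetric flavon vacuum is unique up to symmetry transformations, and the charged lepton mass hierarchy needs no cancellation. Neither the alignment nor the mass matrices are corrected by superpotential operators of any dimension. The remaining corrections come from the K\"ahler potential and are of second order in the flavon vacuum expectation values.
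\end{abstract}

\section{Introduction}

Five of the six neutrino oscillation parameters are now well measured. After the 207-day result of JUNO \cite{JUNO}, the NuFIT 7.0 analysis \cite{NuFIT} (variant ``ATM-IC23'', normal ordering, $1\sigma$) finds
\begin{equation}\label{eq:data}
\begin{aligned}
\dms&=7.451^{+0.071}_{-0.069}\cdot10^{-5}\eV^2, &\quad \dma&=(2.514\pm0.015)\cdot10^{-3}\eV^2,\\
\sin^2\theta_{12}&=0.3039^{+0.0054}_{-0.0055}, & \sin^2\theta_{13}&=0.02240^{+0.00052}_{-0.00057},\\
\sin^2\theta_{23}&=0.480^{+0.076}_{-0.015}, & \delta&=\big(207^{+24}_{-38}\big)^\circ .
\end{aligned}
\end{equation}
Two independent fits \cite{Bari,Valencia} give compatible values and prefer the normal ordering at nearly $4\sigma$. Atmospheric mixing is thus close to maximal, $\theta_{13}$ is sizable, and the best fit for $\delta$ lies closer to $180^\circ$ than to $270^\circ$.

Grimus and Lavoura showed that the eight-element group $D_4$ can explain maximal $\theta_{23}$ \cite{GL}. Adulpravitchai, Blum and Hagedorn (ABH) gave a supersymmetric version with a derived vacuum alignment \cite{ABH}. It has $\theta_{13}=0$ at leading order, and its neutrino mass matrix, with four or three real parameters, requires an inverted ordering. Corrections are of relative order $\epsilon\approx0.04$, the ratio of a flavon vacuum expectation value (VEV) to the cutoff. Three VEVs are undetermined, and both $m_\mu/m_\tau$ and $\dms$ rely on cancellations. Hagedorn and Ziegler \cite{HZ} removed the flat directions and explained the charged lepton hierarchy. Their model still has $\theta_{13}=0$, an inverted ordering and corrections of order $\epsilon$.

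Later work has accommodated $\theta_{13}\neq0$ in several ways. The $\mu$--$\tau$ reflection symmetry \cite{reflection,MN} gives $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$, but by itself leaves $\theta_{12}$, $\theta_{13}$ and the masses free. Dihedral groups with residual CP symmetries give mixing matrices with two free angles and do not constrain the masses \cite{LuDing}. The most predictive models use groups with triplet representations. The Littlest Seesaw \cite{LS} has only two parameters once its phase is fixed, but it implies $\sin^2\theta_{12}=1-2/(3\cos^2\theta_{13})=0.318$, which is $2.6\sigma$ above Eq.~\eqref{eq:data}. Its modular variants, based on groups such as $S_4'$, $A_5$ and $\Delta(96)$, have three parameters including a fitted phase, and some of them are viable \cite{modularLS}. Textures with $m_{ee}=0$ and few parameters have been proposed as ans\"atze, notably by Grimus and Ludl \cite{GLudl}.

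In this paper we show that $D_4$, with the left-handed leptons assigned as in \cite{GL,ABH}, suffices to obtain
\begin{equation}\label{eq:main}
M_\nu=\begin{pmatrix}0&b&ib\\ b&a&a\\ ib&a&a+ic\end{pmatrix},\qquad a,b,c\ \text{real},
\end{equation}
or its complex conjugate, in the charged lepton mass basis. This matrix has as many parameters as the most constrained version of the ABH model, and it agrees with all of Eq.~\eqref{eq:data}. It holds for the most general superpotential allowed by the symmetries, to all orders in the flavon fields. To our knowledge the matrix is new, and no earlier $D_4$ model predicts $\theta_{13}$, $\theta_{23}$, $\delta$ and the absolute mass scale in agreement with present data.

Several tools are taken from the literature. The alignment uses driving fields \cite{AF}, and we fix phases through F-terms in a CP invariant theory, as in \cite{phases}. The right-handed charged leptons are $D_4$ singlets, as in \cite{HZ}. Each right-handed neutrino couples to one aligned flavon, as in constrained sequential dominance \cite{CSD}. Unwanted operators are removed by holomorphy \cite{zeros} and Froggatt--Nielsen symmetries with Fayet--Iliopoulos terms \cite{FN}.

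Section~\ref{sec:group} collects the group theory. Section~\ref{sec:LO} presents the mass matrices, their phenomenology and the flavon vacuum. Section~\ref{sec:NLO} treats the higher-order corrections, and we conclude in Section~\ref{sec:summary}. The Appendix gives the intermediate values needed to check our numbers.

\section{Group Theory of $D_4$}\label{sec:group}

The group is generated by $\rm A$ and $\rm B$ with $\rm A^4=B^2=1$ and $\rm ABA=B$. For the doublet $\two$ we use the real basis
\begin{equation}
{\rm A}=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad {\rm B}=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
The singlets $\one1,\one2,\one3,\one4$ have $({\rm A},{\rm B})=(1,1),(1,-1),(-1,1),(-1,-1)$. The product of two doublets $x$ and $y$ contains each singlet once:
\begin{equation}\label{eq:CG}
\begin{aligned}
x\cdot y&\equiv x_1y_1+x_2y_2\sim\one1, &\qquad x\wedge y&\equiv x_1y_2-x_2y_1\sim\one2,\\
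&\phantom{{}\equiv{}}x_1y_2+x_2y_1\sim\one3, & &\phantom{{}\equiv{}}x_1y_1-x_2y_2\sim\one4 .
\end{aligned}
\end{equation}
All these matrices and coefficients are real. CP can therefore act on every field as complex conjugation, and it makes all couplings real.

The square of a doublet $x$ has three components, and setting any one of them to zero aligns $x$:
\begin{equation}\label{eq:directions}
\begin{array}{lll}
x_1x_2=0: & x\propto(0,1)\ \text{or}\ (1,0), & \text{eigenvectors of }{\rm AB},\\
x_1^2-x_2^2=0: & x\propto(1,\pm1), & \text{eigenvectors of }{\rm B},\\
x_1^2+x_2^2=0: & x\propto(1,\pm i), & \text{eigenvectors of }{\rm A}.
\end{array}
\end{equation}
The first two lines correspond to the $Z_2$ subgroups whose mismatch produces maximal mixing in \cite{GL,ABH,HZ}. The third corresponds to the $Z_4$ subgroup, which preserves the direction up to a phase. Our model contains one flavon of each type. The phase in the $\tau\tau$ entry of Eq.~\eqref{eq:main} originates in the product $(1,1)\cdot(1,i)=1+i$.

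\section{The Model at Leading Order}\label{sec:LO}

We extend the Minimal Supersymmetric Standard Model by two right-handed neutrinos $N_{1,2}$ and impose
\[
D_4\times Z_3\times U(1)_1\times U(1)_2\quad\text{and CP}.
\]
The two $U(1)$ factors are gauged and have positive Fayet--Iliopoulos terms $\kappa_1,\kappa_2\ll\Lambda^2$, where $\Lambda$ is the cutoff. As in \cite{ABH,AF} there is also a $U(1)_R$ symmetry, under which leptons have charge 1, driving fields charge 2, and flavons and Higgs doublets charge 0. The fields are listed in Table~\ref{tab:fields}.

Throughout we take the couplings to be generic and work in the supersymmetric limit, with vanishing VEVs for the matter fields. We assume that the $U(1)$ anomalies are cancelled outside the lepton sector or by a Green--Schwarz mechanism, and we do not include non-perturbative effects.

\begin{table}[t]
\centering
\begin{tabular}{|c||ccccccc||ccccc|}\hline
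Field&$l_1$&$l_D$&$e^c$&$\mu^c$&$\tau^c$&$N_1$&$N_2$&$\varphi$&$\psi$&$\zeta$&$\xi_1$&$\xi_2$\\\hline
$D_4$&$\one1$&$\two$&$\one1$&$\one2$&$\one1$&$\one1$&$\one1$&$\two$&$\two$&$\two$&$\one1$&$\one1$\\
$Z_3$&0&0&1&1&1&0&1&2&0&0&0&1\\
$Q_1$&3&$-3$&$-19$&$-3$&$-1$&$-1$&$-1$&4&4&0&2&2\\
$Q_2$&$-5$&1&5&$-3$&$-1$&$-1$&$-1$&0&0&4&2&2\\\hline
\end{tabular}

\medskip
\begin{tabular}{|c||cccccc|}\hline
Field&$\sigma^0_\varphi$&$\sigma^0_\psi$&$\sigma^0_\zeta$&$\chi^0_1$&$\chi^0_2$&$\chi^0_3$\\\hline
$D_4$&$\one3$&$\one4$&$\one1$&$\one1$&$\one1$&$\one1$\\
$Z_3$&2&0&0&0&1&0\\
$Q_1$&$-8$&$-8$&0&$-4$&$-4$&$-6$\\
$Q_2$&0&0&$-8$&$-4$&$-4$&$-6$\\\hline
\end{tabular}
\caption{Leptons and flavons (top) and driving fields (bottom). Here $l_D=(l_2,l_3)$, the $Z_3$ charges are additive modulo 3, and $Q_{1,2}$ are the $U(1)_{1,2}$ charges. The Higgs doublets $h_{u,d}$ are neutral.}
\label{tab:fields}
\end{table}

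\subsection{Fermion Masses}

The lepton superpotential is
\begin{equation}\label{eq:wl}
\begin{aligned}
w_l={}&\frac{P(\varphi,\psi)}{\Lambda^4}\,l_1e^ch_d+\frac{y_\mu}{\Lambda^2}\,\xi_1(l_D\wedge\varphi)\,\mu^ch_d+\frac{y_\tau}{\Lambda}\,(l_D\cdot\varphi)\,\tau^ch_d\\
&+\frac{y_1}{\Lambda}(l_D\cdot\psi)N_1h_u+\frac{y_2}{\Lambda}(l_D\cdot\varphi)N_2h_u+\frac{g_1}{2}\xi_1N_1^2+\frac{g_2}{2}\xi_2N_2^2+\frac{y_3}{\Lambda^2}\,l_1(l_D\cdot\zeta)h_u^2 ,
\end{aligned}
\end{equation}
where $P$ is a general combination of the $D_4$ invariants of type $\varphi^4$ and $\varphi\psi^3$. We prove in Section~\ref{sec:NLOmass} that there are no further terms. In Section~\ref{sec:vac} we show that the VEVs are
\begin{equation}\label{eq:vevs}
\langle\varphi\rangle=u_\varphi\begin{pmatrix}0\\1\end{pmatrix},\quad
\langle\psi\rangle=u_\psi\begin{pmatrix}1\\1\end{pmatrix},\quad
\langle\zeta\rangle=u_\zeta\begin{pmatrix}1\\is\end{pmatrix},\quad
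\langle\xi_k\rangle=w_k,\qquad s=\pm1,
\end{equation}
that none of them vanishes, and that
\begin{equation}\label{eq:phase}
\frac{u_\varphi^2\,w_1}{u_\psi^2\,w_2}=i\,s\,\rho ,
\end{equation}
where $\rho$ is real and independent of $s$.

The charged lepton mass matrix is then diagonal, with
\begin{equation}
m_e=\frac{|\langle P\rangle|}{\Lambda^4}v_d,\qquad m_\mu=\frac{|y_\mu u_\varphi w_1|}{\Lambda^2}v_d,\qquad m_\tau=\frac{|y_\tau u_\varphi|}{\Lambda}v_d ,
\end{equation}
where $v_{u,d}=\langle h_{u,d}\rangle$. For VEVs of order $\epsilon\Lambda$ this gives $m_e:m_\mu:m_\tau\sim\epsilon^3:\epsilon:1$. The observed masses follow with couplings of order one for $\epsilon\approx0.05$ and $v_u/v_d\approx5$.

Integrating out $N_{1,2}$ gives the light neutrino mass matrix
\begin{equation}
M_\nu=\frac{v_u^2}{\Lambda^2}\left[-\frac{y_1^2u_\psi^2}{g_1w_1}\begin{pmatrix}0&0&0\\0&1&1\\0&1&1\end{pmatrix}
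-\frac{y_2^2u_\varphi^2}{g_2w_2}\begin{pmatrix}0&0&0\\0&0&0\\0&0&1\end{pmatrix}
+y_3u_\zeta\begin{pmatrix}0&1&is\\1&0&0\\is&0&0\end{pmatrix}\right].
\end{equation}
A common rephasing of $l_2$ and $l_3$ makes the first coefficient positive, and a rephasing of $l_1$ does the same for the third. By Eq.~\eqref{eq:phase} the second is then purely imaginary. Thus
\begin{equation}\label{eq:Mnu}
M_\nu=\begin{pmatrix}0&b&isb\\ b&a&a\\ isb&a&a+isc\end{pmatrix},\qquad a,b>0,\qquad \frac ca=\rho\,\frac{y_2^2\,g_1}{y_1^2\,g_2}.
\end{equation}
The two values of $s$ give complex conjugate matrices, and $s=1$ is Eq.~\eqref{eq:main}. All three parameters are of order $\epsilon v_u^2/\Lambda$, so that the observed mass scale requires $\Lambda\sim6\cdot10^{13}\GeV$.

\subsection{Phenomenology}\label{sec:pheno}

Since $m_{ee}=(M_\nu)_{ee}$ vanishes, the three numbers $m_i|U_{ei}|^2$ form a triangle, where $U$ is the lepton mixing matrix. It is well known that this excludes an inverted ordering \cite{mee}. Indeed, $m_3<m_2$ and $m_1>0.98\,m_2$ would give $|m_{ee}|\geq m_2(0.98|U_{e1}|^2-|U_{e2}|^2-|U_{e3}|^2)>0.3\,m_2$.

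The remaining predictions follow from $H=M_\nu M_\nu^\dagger$. For $s=1$ its entries are
\begin{equation}\label{eq:H}
\begin{aligned}
H_{ee}&=2b^2, & H_{\mu\mu}&=2a^2+b^2, & H_{\tau\tau}&=2a^2+b^2+c^2,\\
H_{e\mu}&=ab\,(1+i), & H_{e\tau}&=b\,(a+c+ia), & H_{\mu\tau}&=2a^2-i(b^2+ac).
\end{aligned}
\end{equation}
We define three quantities that depend only on $\dms$, $\dma$, $\theta_{12}$ and $\theta_{13}$:
\begin{equation}\label{eq:ADV}
\begin{aligned}
A&=|U_{e2}|^2\dms+|U_{e3}|^2\dma,\qquad\quad D=\dms+\dma-3A,\\
V&=|U_{e2}|^2(\dms)^2+|U_{e3}|^2(\dma)^2-A^2 .
\end{aligned}
\end{equation}
We also write $p=ac$ and use the beta decay mass $m_\beta^2=\sum_i|U_{ei}|^2m_i^2=m_1^2+A$. The matrix \eqref{eq:Mnu} implies the exact relations
\begin{subequations}\label{eq:rel}
\begin{align}
p^2&=(2|U_{e1}|^2-1)\,\dms\,\dma+A^2,\label{eq:p}\\
m_\beta^2&=\tfrac12\Big[\sqrt{(D+2p)^2+8V}-(D+2p)\Big],\label{eq:mbeta}\\
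4\,m_1^2m_2^2m_3^2&=m_\beta^4\,\big(m_\beta^2+D-4p\big).\label{eq:sumrule}
\end{align}
\end{subequations}
For a given sign of $c$, the first two determine the absolute mass scale. The third is then a sum rule among $\dms/\dma$, $\theta_{12}$ and $\theta_{13}$.

To prove them, note that for any mass matrix
\[
H_{ee}=m_\beta^2,\qquad {\rm tr}\,H=3m_\beta^2+D,\qquad |H_{e\mu}|^2+|H_{e\tau}|^2=(H^2)_{ee}-H_{ee}^2=V .
\]
Inserting Eq.~\eqref{eq:H} gives
\begin{equation}\label{eq:three}
2b^2=m_\beta^2,\qquad 4a^2+c^2=m_\beta^2+D,\qquad 2V=m_\beta^2\,(m_\beta^2+D+2p).
\end{equation}
The last equation has exactly one positive root $m_\beta^2$, which is Eq.~\eqref{eq:mbeta}.

Next, let $e_2$ denote the sum of the principal $2\times2$ minors of a matrix. Eq.~\eqref{eq:H} yields $H_{\mu\mu}H_{\tau\tau}-|H_{\mu\tau}|^2=p^2+V-2pm_\beta^2$, and hence $e_2(H)=p^2-2pm_\beta^2+m_\beta^2(2m_\beta^2+D)$. For $G=H-m_\beta^2$ it follows that
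\begin{equation}
e_2(G)=e_2(H)-2m_\beta^2\,{\rm tr}\,H+3m_\beta^4=p^2-m_\beta^2(m_\beta^2+D+2p)=p^2-2V .
\end{equation}
The eigenvalues of $G$ are $-A$, $\dms-A$ and $\dma-A$, so that also $e_2(G)=\dms\dma-2A(\dms+\dma)+3A^2$. Equating the two expressions and using Eq.~\eqref{eq:ADV} gives Eq.~\eqref{eq:p}. Finally, $\det M_\nu=is\,b^2(2a-c)$, and $(2a-c)^2=m_\beta^2+D-4p$ by Eq.~\eqref{eq:three}. This proves Eq.~\eqref{eq:sumrule}.

These relations are also sufficient. Suppose that they hold with $p>0$ and $m_1^2\geq0$, and define positive $a,b,c$ by
\begin{equation}\label{eq:abc}
b^2=m_\beta^2/2,\qquad (2a\pm c)^2=m_\beta^2+D\pm4p .
\end{equation}
The computation above shows that the resulting $H$ has the required trace, $e_2$, determinant, $H_{ee}$ and $(H^2)_{ee}$. It therefore has the required masses and $|U_{ei}|$. Eq.~\eqref{eq:abc} has two solutions, related by $2a\leftrightarrow c$.

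For the other two rows of $U$ we use the standard identity $|U_{\alpha i}|^2\prod_{j\neq i}(m_i^2-m_j^2)=C_\alpha(m_i^2)$. Here $C_\alpha(\lambda)$ is the minor of $\lambda-H$ with row and column $\alpha$ removed. From Eq.~\eqref{eq:H},
\[
C_\tau(\lambda)-C_\mu(\lambda)=c^2(\lambda-b^2)+2pb^2 .
\]
In the standard parametrization the cases $i=3$ and $i=1$ read
\begin{align}
\cos^2\theta_{13}\cos2\theta_{23}&=\frac{c^2(m_3^2-b^2)+2pb^2}{\dma\,\Delta m_{32}^2},\label{eq:t23}\\
\sin2\theta_{12}\sin2\theta_{23}\sin\theta_{13}\cos\delta&=-\frac{c^2(m_1^2-b^2)+2pb^2}{\dms\,\dma}\nonumber\\
&\quad-(\sin^2\theta_{12}-\cos^2\theta_{12}\sin^2\theta_{13})\cos2\theta_{23}.\label{eq:delta}
\end{align}
The Jarlskog invariant follows from ${\rm Im}(H_{e\mu}H_{\mu\tau}H_{\tau e})$:
\begin{equation}\label{eq:J}
|J|=\frac{ab^2\,\big|ac^2+(2a+c)b^2\big|}{\dms\,\dma\,\Delta m_{32}^2}.
\end{equation}
Since $m_3^2\geq H_{ee}=2b^2$, a positive $c$ puts $\theta_{23}$ in the first octant and forces $J\neq0$. The sign of $J$ changes with $s$.

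We now compare with the data. For $c<0$, Eqs.~\eqref{eq:p} and \eqref{eq:mbeta} at the best fit give $m_1^2=0.025\,\dma$. Then $m_1|U_{e1}|^2$ exceeds $m_2|U_{e2}|^2+m_3|U_{e3}|^2$ by $16\%$, which contradicts $m_{ee}=0$. Hence $c>0$.

We take $\dms$, $\dma$ and $\theta_{12}$ from Eq.~\eqref{eq:data} and solve the sum rule for $\theta_{13}$ (see the Appendix). Near the best fit the solution is
\begin{equation}\label{eq:t13}
\sin^2\theta_{13}\approx0.02182+0.10\,(\sin^2\theta_{12}-0.3039)+0.80\,\Big(\frac{\dms}{\dma}-0.02964\Big).
\end{equation}
Of the two solutions of Eq.~\eqref{eq:abc}, the one with $c>2a$ has $\sin^2\theta_{23}=0.018$ and is excluded. The other is
\begin{equation}
a=24.08\meV,\qquad b=6.69\meV,\qquad c=11.27\meV .
\end{equation}
The three parameters are of comparable size, and no two of them need to be tuned against each other. The resulting predictions are shown in Table~\ref{tab:pred}.

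\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}\hline
&this model&NuFIT 7.0 \cite{NuFIT}&ABH, leading order \cite{ABH}\\\hline
$\sin^2\theta_{13}$&$0.0218\pm0.0006$&$0.02240^{+0.00052}_{-0.00057}$&0\\
$\sin^2\theta_{23}$&$0.472$&$0.480^{+0.076}_{-0.015}$&$0.5$\\
$\delta$&$204^\circ$ or $156^\circ$&$(207^{+24}_{-38})^\circ$&undefined\\
ordering&normal&normal preferred&inverted\\
$m_1,m_2,m_3$ [meV]&$3.5,\ 9.3,\ 50.3$&&$m_3\gtrsim15$\\
$\sum m_i$, $m_\beta$ [meV]&$63.1,\ 9.5$&&\\
$|m_{ee}|$&0&&$\approx m_3$\\\hline
\end{tabular}
\caption{Predictions with $\dms$, $\dma$ and $\theta_{12}$ as input. The input errors, taken as uncorrelated, give the quoted error on $\sin^2\theta_{13}$. They move $\sin^2\theta_{23}$ by less than $0.001$ and $\delta$ by less than $0.5^\circ$.}
\label{tab:pred}
\end{table}

The predicted reactor angle differs from the measured one by $0.7\sigma$ when both errors are combined. For $\sin^2\theta_{12}=0.307$, Eq.~\eqref{eq:t13} gives $\sin^2\theta_{13}=0.0221$. At this point, and with $\delta=204^\circ$, all six oscillation parameters lie within the one-parameter $1\sigma$ ranges of both \cite{NuFIT} and \cite{Bari}. The fit \cite{Valencia} prefers the second octant. There the predicted $\theta_{23}$ is within $2\sigma$ and the other five parameters are within $1\sigma$.

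The Majorana phases are fixed as well, since the three terms $t_i=m_iU_{ei}^2$ of $m_{ee}$ have known moduli and add up to zero. We find $|\arg(t_2/t_1)|=157^\circ$ and $|\arg(t_3/t_1)|=82^\circ$.

\subsection{Flavon Superpotential}\label{sec:vac}

The terms linear in the driving fields are
\begin{equation}\label{eq:wf}
\begin{aligned}
w_f={}&\sigma^0_\varphi\,\varphi_1\varphi_2+\sigma^0_\psi\,(\psi_1^2-\psi_2^2)+\sigma^0_\zeta\,(\zeta_1^2+\zeta_2^2)\\
&+\chi_1^0\,(\psi\cdot\zeta-k_1\xi_1^2)+\chi_2^0\,(\varphi\cdot\zeta-k_2\xi_2^2)+\frac{\chi_3^0}{\Lambda}\,(\xi_2^3-k_3\xi_1^3),
\end{aligned}
\end{equation}
with real, non-zero $k_i$. We have absorbed one coupling into the normalization of each driving field. Section~\ref{sec:NLOflavon} shows that this is the general form. We claim that the supersymmetric vacuum is unique up to symmetry transformations, and that it satisfies Eqs.~\eqref{eq:vevs} and \eqref{eq:phase}.

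The F-terms of the three fields $\sigma^0$ impose the three conditions of Eq.~\eqref{eq:directions}. Applying $\rm B$ if necessary brings $\varphi$ into the direction $(0,1)$. The element ${\rm AB}={\rm diag}(-1,1)$ leaves this VEV unchanged and can be used to bring $\psi$ into the direction $(1,1)$. This gives the form \eqref{eq:vevs}. The F-terms of the fields $\chi^0$ then become
\begin{equation}\label{eq:F}
(1+is)\,u_\psi u_\zeta=k_1w_1^2,\qquad is\,u_\varphi u_\zeta=k_2w_2^2,\qquad w_2^3=k_3w_1^3 .
\end{equation}
For canonical kinetic terms, the D-term conditions are
\begin{equation}\label{eq:D}
4\big(|\varphi|^2+|\psi|^2\big)+2\big(|w_1|^2+|w_2|^2\big)=\kappa_1,\qquad 4|\zeta|^2+2\big(|w_1|^2+|w_2|^2\big)=\kappa_2 .
\end{equation}
The driving fields have non-positive charges, so VEVs for them could only increase the right-hand sides.

Suppose that $w_1=0$. Then $w_2=0$, and Eq.~\eqref{eq:D} requires $u_\zeta\neq0$ and $(u_\varphi,u_\psi)\neq(0,0)$. This contradicts Eq.~\eqref{eq:F}. Therefore $w_1\neq0$, and by Eq.~\eqref{eq:F} all five VEVs are non-zero. Dividing the second equation in \eqref{eq:F} by the first gives
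\begin{equation}
\frac{u_\varphi}{u_\psi}=(1-is)\,\frac{k_2}{k_1}\,\frac{w_2^2}{w_1^2},\qquad\text{so that}\qquad
\frac{u_\varphi^2w_1}{u_\psi^2w_2}=-2is\,\frac{k_2^2\,k_3}{k_1^2}.
\end{equation}
This is Eq.~\eqref{eq:phase}, with $\rho=-2k_2^2k_3/k_1^2$. The phase is independent of the sizes of all couplings, and $c>0$ amounts to $k_3g_1g_2<0$.

The six driving F-terms have linearly independent gradients at such a point. The three alignment conditions have simple zeros, and the equations \eqref{eq:F} can be solved regularly for $w_2$, $u_\psi$ and $u_\varphi$. The F-terms of the flavons thus force all driving fields to vanish.

It remains to count the solutions. CP exchanges the two values of $s$, and $Z_3$ permutes the three values of $w_2/w_1$. The two $U(1)$ symmetries remove the phases of $w_1$ and $u_\zeta$. Setting $t=|w_1|^2$, Eq.~\eqref{eq:F} gives $|w_1|^2+|w_2|^2=Kt$ and $(|\varphi|^2+|\psi|^2)|\zeta|^2=K't^2$ with positive constants $K$ and $K'$. Eq.~\eqref{eq:D} then reduces to
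\begin{equation}
(\kappa_1-2Kt)(\kappa_2-2Kt)=16K't^2,\qquad 0<t<\frac{\min(\kappa_1,\kappa_2)}{2K}.
\end{equation}
On this interval the left side decreases to zero and the right side increases from zero, so there is exactly one solution. It fixes $|u_\zeta|$ and hence all other VEVs. This proves the claim, and in particular there is no flat direction. For $\kappa_{1,2}$ of comparable size and $k_i$ of order one, all VEVs are of a common order $\epsilon\Lambda$.

\section{Next-to-Leading Order Corrections}\label{sec:NLO}

No flavon has a negative $U(1)$ charge, and each has $Q_1+Q_2=4$. Since the superpotential is holomorphic, a given lepton bilinear or driving field can therefore couple only to flavon monomials of one fixed degree. It cannot couple at all if one of the required charges is negative. This makes it possible to list the operators of all dimensions. We neglect extra insertions of $h_uh_d/\Lambda^2$.

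\subsection{Fermion Masses}\label{sec:NLOmass}

Table~\ref{tab:ops} gives, for every lepton bilinear, the charges that the flavons have to supply and all monomials that carry them. By Eq.~\eqref{eq:CG}, each entry other than $l_1e^c$ has exactly one $D_4$ contraction. The invariants for $l_1e^c$ make up $P$. Thus Eq.~\eqref{eq:wl} is the complete lepton superpotential. In particular, no operator of any dimension mixes $N_1$ with $N_2$, contributes to $m_{ee}$, or gives an off-diagonal charged lepton mass.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c||c|c|c|}\hline
operator&$(Q_1,Q_2;Z_3)$&monomials&operator&$(Q_1,Q_2;Z_3)$&monomials\\\hline
$l_1e^c$&$(16,0;2)$&$\varphi^4,\ \varphi\psi^3$&$l_1N_1$&$(-2,6;0)$&none\\
$l_De^c$&$(22,-6;2)$&none&$l_1N_2$&$(-2,6;2)$&none\\
$l_1\mu^c$&$(0,8;2)$&none&$l_DN_1$&$(4,0;0)$&$\psi$\\
$l_D\mu^c$&$(6,2;2)$&$\varphi\xi_1$&$l_DN_2$&$(4,0;2)$&$\varphi$\\
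$l_1\tau^c$&$(-2,6;2)$&none&$N_1N_1$&$(2,2;0)$&$\xi_1$\\
$l_D\tau^c$&$(4,0;2)$&$\varphi$&$N_1N_2$&$(2,2;2)$&none\\
$l_1l_1$&$(-6,10;0)$&none&$N_2N_2$&$(2,2;1)$&$\xi_2$\\
$l_1l_D$&$(0,4;0)$&$\zeta$&$l_Dl_D$&$(6,-2;0)$&none\\\hline
$\sigma^0_\varphi$&$(8,0;1)$&$\varphi^2$&$\chi^0_1$&$(4,4;0)$&$\psi\zeta,\ \xi_1^2$\\
$\sigma^0_\psi$&$(8,0;0)$&$\psi^2$&$\chi^0_2$&$(4,4;2)$&$\varphi\zeta,\ \xi_2^2$\\
$\sigma^0_\zeta$&$(0,8;0)$&$\zeta^2$&$\chi^0_3$&$(6,6;0)$&$\xi_1^3,\ \xi_2^3,\ \psi\zeta\xi_1,\ \varphi\zeta\xi_2$\\\hline
\end{tabular}
\caption{Charges that the flavons must supply to each operator, and all flavon monomials with these charges. Higgs fields are not shown.}
\label{tab:ops}
\end{table}

\subsection{Flavon Superpotential}\label{sec:NLOflavon}

The lower part of Table~\ref{tab:ops} is the corresponding list for the driving fields. Each monomial again has one contraction. The only terms missing from Eq.~\eqref{eq:wf} are $\chi_3^0\xi_1\,\psi\cdot\zeta/\Lambda$ and $\chi_3^0\xi_2\,\varphi\cdot\zeta/\Lambda$. They are removed by shifting $\chi^0_1$ and $\chi_2^0$ by real multiples of $\chi^0_3\xi_1/\Lambda$ and $\chi^0_3\xi_2/\Lambda$. This only redefines the real coefficients of $\xi_1^3$ and $\xi_2^3$.

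The VEV shifts which give the leading corrections in \cite{ABH} therefore do not occur. Higher-order K\"ahler terms modify Eq.~\eqref{eq:D} and thereby the magnitudes of the VEVs. They leave Eqs.~\eqref{eq:vevs} and \eqref{eq:phase} intact, because these follow from the F-terms once the VEVs are non-zero.

\subsection{K\"ahler Potential}

The kinetic terms of the leptons receive corrections that no conventional symmetry can forbid \cite{Kahler}. We write the term for the doublets as $l^\dagger Zl$, with $Z=1$ for vanishing flavon VEVs.

For a product of flavons and their conjugates, $(Q_1+Q_2)/4$ is the number of flavons minus the number of conjugates. Moreover, $|Q_1-Q_2|/4$ is at most the number of doublets. All bilinears $l^\dagger l$ have $Q_1+Q_2=0$ and thus need an even number of insertions. The bilinear $l_1^\dagger l_D$ has $|Q_1-Q_2|/4=3$ and needs at least four. Hence
\begin{equation}
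Z=1+\mathcal O(\epsilon^2),\qquad Z_{12},\,Z_{13}=\mathcal O(\epsilon^4).
\end{equation}
By the same counting, mixing $e^c$ with $\mu^c$ or $\tau^c$ needs at least six insertions. Mixing $\mu^c$ with $\tau^c$ needs at least three, since the number must be odd and no single flavon is a $\one2$. These terms rotate the left-handed fields by at most $\mathcal O(\epsilon^4)$. The kinetic terms of $N_{1,2}$ drop out of the tree-level seesaw formula.

Supersymmetric renormalization group running also enters only through the kinetic terms. A separate rescaling of $l_1$ and $l_D$ is absorbed into $a$, $b$ and $c$. The rest is governed by Yukawa couplings of order $\epsilon$ and has size $\epsilon^2\ln(\Lambda/\mathrm{TeV})/16\pi^2\lesssim\epsilon^2$.

To see that these effects are not enhanced, put $Z^{-1/2}=1+E$, with $E$ Hermitian and of norm $\eta=\mathcal O(\epsilon^2)$. Canonical normalization replaces $M_\nu$ by $(1+E)^TM_\nu(1+E)$. In the neutrino mass basis the first-order change is
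\[
\Delta(M_\nu^\dagger M_\nu)_{ij}=(m_i^2+m_j^2)E_{ij}+2m_im_jE_{ij}^* .
\]
The first-order mass shifts and eigenvector rotations $\Theta_{ij}$ therefore obey
\begin{equation}
\frac{|\Delta m_i|}{m_i}\leq2\eta,\qquad |\Theta_{ij}|\leq\frac{m_i+m_j}{|m_i-m_j|}\,\eta\leq2.3\,\eta ,
\end{equation}
where we used the masses of Table~\ref{tab:pred}. The charged lepton rotations are likewise bounded by $1.01\,\eta$.

Up to $\mathcal O(\epsilon^4)$, $E$ does not mix $l_1$ with $l_D$. Consequently $m_{ee}$ remains zero up to $\mathcal O(\epsilon^4)\,m_3$, and $m_\beta^2$, $V$ and $\sin^2\theta_{13}$ change only by relative amounts of order $\eta$. For coefficients of order one, $\eta\sim10^{-3}$. We then expect shifts of at most about $0.2^\circ$ in $\theta_{12}$ and $\theta_{23}$ and about one degree in $\delta$, which are smaller than the present errors. The corrections are one power of $\epsilon$ smaller than those in \cite{ABH,HZ}.

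\section{Summary and Outlook}\label{sec:summary}

We have presented a supersymmetric $D_4$ model that retains the explanation of large atmospheric mixing given in \cite{ABH} and also accounts for the reactor angle. Three doublet flavons are aligned along the three types of symmetric directions of $D_4$. Together with CP, they lead to the three-parameter matrix \eqref{eq:main}. We solved this matrix in closed form, proved that the vacuum is unique up to symmetries, and showed that the superpotential has no corrections at any order. The price, compared with \cite{ABH}, is two right-handed neutrinos, a slightly larger flavon and driving sector, and two gauged $U(1)$ factors.

The model was built with the present data in hand, and its discrete choices were made to fit them. The agreement in Table~\ref{tab:pred} is therefore a postdiction. With three parameters for nine neutrino observables, however, there is no freedom left to follow future measurements. JUNO will test Eq.~\eqref{eq:t13}, which for the central value of $\theta_{13}$ requires $\sin^2\theta_{12}\approx0.310$. The model would be excluded by $\theta_{23}$ in the second octant, by maximal or vanishing leptonic CP violation, or by an inverted ordering. It would also be excluded by neutrinoless double beta decay through light neutrino exchange, or by a mass sum that differs from $63\meV$.

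The sign of $\sin\delta$ is not predicted, because the two CP conjugate vacua are degenerate. We have not addressed the quark sector, the cancellation of the $U(1)$ anomalies, the $\mu$-term or threshold corrections from supersymmetry breaking. Since the right-handed neutrinos have masses of order $10^{12}\GeV$, it would be interesting to study whether leptogenesis relates the sign of $\sin\delta$ to that of the baryon asymmetry.

\appendix
\section{Evaluation of the Sum Rule}

All predictions in this paper are obtained by inserting the data into the closed formulae of Section~\ref{sec:pheno}. We use units in which $\dma=1$, with $\dms=0.029638$, $|U_{e1}|^2=0.6961\cos^2\theta_{13}$ and $|U_{e2}|^2=0.3039\cos^2\theta_{13}$. For $p>0$, Eqs.~\eqref{eq:ADV} and \eqref{eq:rel} give
\begin{center}
\begin{tabular}{|c|ccc|}\hline
$\sin^2\theta_{13}$&0.0216&0.0218&0.0220\\\hline
$A$&0.030412&0.030611&0.030809\\
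$D$&0.93840&0.93781&0.93721\\
$V$&0.020936&0.021124&0.021312\\
$p$&0.10797&0.10799&0.10801\\
$m_\beta^2$&0.035201&0.035523&0.035846\\
$m_1^2$&0.004788&0.004913&0.005038\\\hline
$10^4\times$ left side of \eqref{eq:sumrule}&6.63&6.82&7.02\\
$10^4\times$ right side of \eqref{eq:sumrule}&6.71&6.83&6.95\\\hline
\end{tabular}
\end{center}
The two sides cross at $\sin^2\theta_{13}=0.02182$. Repeating this with $\sin^2\theta_{12}=0.3093$ gives $0.02236$, and with $\dms=0.029968$ it gives $0.02209$. These values determine the slopes in Eq.~\eqref{eq:t13}.

At the central solution, $m_\beta^2=0.035556$ and $m_1^2=0.004925$. Eq.~\eqref{eq:abc} gives $a=0.48030$, $b=0.13333$ and $c=0.22484$. Eqs.~\eqref{eq:t23} and \eqref{eq:delta} then yield $\cos2\theta_{23}=0.0566$ and $\cos\delta=-0.914$. As an independent check, Eq.~\eqref{eq:J} gives $|J|=0.01347$, which corresponds to $|\sin\delta|=0.406$.

\end{document}
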